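\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imaginary}{Im}

\numberwithin{equation}{section}

\begin{document}
\title[Spaces on which the resolvent determines decay]{Banach spaces on which the resolvent determines the decay of operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space $X$ isomorphic to $\ell^p(X)$ for some $1<p<\infty$ satisfies the Gearhart--Pr\"uss theorem, or the Borichev--Tomilov theorem, only if it is isomorphic to a Hilbert space. The same holds for separable rearrangement invariant function spaces that have non-trivial Boyd indices and are comparable with $L^2$. The counterexamples act on the given space itself, however close it may be to a Hilbert space, and on $L^p(0,1;X)$ we obtain one whose generator has empty spectrum. In the opposite direction, we show that the Gearhart--Pr\"uss theorem holds on a non-Hilbertian reflexive space with an unconditional basis.
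\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The decay of a $C_0$-semigroup is rarely established directly. One estimates the resolvent of its generator and then appeals to an abstract theorem that turns this estimate into information on the orbits. Accounts of this method and of its applications can be found in \cite{ABHN,CST,vN}.

All our Banach spaces are complex, and we call a space \emph{Hilbertian} if it is isomorphic to a Hilbert space. Let $(T(t))_{t\geq0}$ denote a $C_0$-semigroup on $X$ with generator $A$, and write $R(\lambda,A)=(\lambda-A)^{-1}$. We say that $X$ has the \emph{Gearhart--Pr\"uss property} if $\|T(t)\|\to0$ for every such semigroup whose resolvent exists and is bounded on the half-plane $\Real\lambda>0$. Given $\alpha>0$, we say that $X$ has the \emph{Borichev--Tomilov property of order $\alpha$} if every bounded $C_0$-semigroup on $X$ with $\sigma(A)\cap i\R=\varnothing$ and $\|R(is,A)\|=O(|s|^\alpha)$ as $|s|\to\infty$ satisfies
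\begin{equation}\label{e:BT}
\|T(t)A^{-1}\|=O(t^{-1/\alpha}),\qquad t\to\infty .
\end{equation}
The names refer to the two basic results of the subject.

\begin{theorem}[\cite{Ge,Pr} and \cite{BT}]\label{t:Hilbert}
Every Hilbert space has the Gearhart--Pr\"uss property and the Borichev--Tomilov property of every order.
\end{theorem}

Neither statement extends to all Banach spaces. Counterexamples to the first one are discussed in \cite[Section 5.1]{ABHN}. As for the second, the general estimate of Batty and Duyckaerts \cite{BD} has $(\log t/t)^{1/\alpha}$ on the right of \eqref{e:BT}, and the logarithm cannot be removed \cite{BT,DS}. Callewaert, Neyt and Vindas \cite{CNV} showed that without resolvent bounds there is no rate at all, even if $\sigma(A)=\varnothing$. In \cite{BT,CNV,DS} the semigroup is the left shift, and the space is designed to fit it. It is pointed out in \cite{CNV} that one cannot always prescribe the space instead, since by a theorem of Lotz \cite{Lo} spaces such as $L^\infty$ carry only semigroups with bounded generators.

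This leaves the question whether Theorem \ref{t:Hilbert} is really a theorem about Hilbert spaces. If a non-Hilbertian space with a reasonable supply of operators is given in advance, must it carry a counterexample? Our main result answers this for the spaces that are isomorphic to their own $\ell^p$-sum.

\begin{theorem}\label{t:main}
Let $X$ be a Banach space that is isomorphic to $\ell^p(X)$ for some $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item $X$ is Hilbertian.
\item $X$ has the Gearhart--Pr\"uss property.
\item $X$ has the Borichev--Tomilov property of some order $\alpha>0$.
\end{enumerate}
In particular, for an arbitrary Banach space $X$, the spaces $\ell^2(X)$ and $L^2(0,1;X)$ have either of the two properties if and only if $X$ is Hilbertian.
\end{theorem}

No quantitative assumption is made on the geometry of $X$. It may have type $2$ and cotype $q$ for all $q>2$, and the distances of its $n$-dimensional subspaces to $\ell^2_n$ may tend to infinity arbitrarily slowly. On Bochner spaces the failure can be made extreme, in the spirit of \cite{CNV}.

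\begin{theorem}\label{t:empty}
Let $X$ be a non-Hilbertian Banach space and $1<p<\infty$. There is a bounded $C_0$-semigroup on $L^p(0,1;X)$ such that $\sigma(A)=\varnothing$ and
\[
\sup_{\Real\lambda\geq-\beta}\|R(\lambda,A)\|<\infty\qquad\text{for every }\beta>0,
\]
while $\|T(t)\|\geq1$ for all $t\geq0$.
\end{theorem}

On a Hilbert space these resolvent bounds would force $\|T(t)\|$ to decay faster than every exponential. The method also applies to scalar function spaces, for which we follow the terminology of \cite{LT}.

\begin{theorem}\label{t:ri}
Let $E$ be a separable rearrangement invariant function space on $[0,1]$ whose Boyd indices lie in $(1,\infty)$, and suppose that $E\subseteq L^2$ or $L^2\subseteq E$. If $E$ has the Gearhart--Pr\"uss property, or the Borichev--Tomilov property of some order, then $E=L^2$ with equivalent norms.
\end{theorem}

Thus both theorems already fail on the Lorentz spaces $L^{2,q}$, $1\leq q<\infty$, $q\neq2$, and on the Zygmund spaces $L^2(\log L)^a$, $a\neq0$. The closest earlier result known to us is Arendt's counterexample to the Gearhart--Pr\"uss theorem on $L^p(1,\infty)\cap L^q(1,\infty)$ \cite[Example 5.1.11]{ABHN}. It covers $L^p$ for $p>2$, which is isomorphic to such an intersection \cite[Section 2.f]{LT}, but it relies on the gap between two exponents.

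Theorems \ref{t:main} and \ref{t:ri} may be compared with the theorem of Kalton and Lancien \cite{KL} that $\ell^2$ is the only space with an unconditional basis on which all bounded analytic semigroups have maximal regularity. Such a basis provides many unbounded generators, so one might expect it to suffice here as well. It does not.

\begin{theorem}\label{t:Gowers}
There is a non-Hilbertian reflexive Banach space with an unconditional basis that has the Gearhart--Pr\"uss property.
\end{theorem}

The space is the one constructed by Gowers \cite{Go}. Our argument uses the description of its operators in \cite{GM}, and is related to the study of semigroups on hereditarily indecomposable spaces in \cite{RR}.

Let us describe the proof of Theorem \ref{t:main}. Theorem \ref{t:Hilbert} rests on Plancherel's identity, which fails for $X$-valued functions when $X$ is non-Hilbertian \cite{Kw}. This failure yields one operator that is much larger than each of its frequency components. A semigroup counterexample needs far more, namely arbitrarily long compositions of such operators whose norms stay bounded above and below. The main point is to obtain these from an arbitrarily slow divergence of type constants. We sample extremal systems for the type $2$ inequality at random, on widely separated scales, and let each operator pass from one scale to the next. The resulting estimates are modelled on Rosenthal's inequality for independent random variables \cite{Ro}, and we use the duality of Gaussian sums in $K$-convex spaces \cite{FT,Pi}. Spaces that are not $K$-convex need a different construction. The final step, a direct sum of nilpotent perturbations placed at distant frequencies, goes back to Zabczyk \cite{Za}.

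There is a large literature on positive results. We refer to \cite{RSS} for general resolvent growth on Hilbert spaces, to \cite{De} for the underlying Tauberian theory, and to \cite{DRV,RV,WW} for estimates in which the geometry of the space is paid for by smoothness of the initial data. We do not know whether comparability with $L^2$ can be dropped from Theorem \ref{t:ri}, nor whether a non-Hilbertian space with an unconditional basis can have the Borichev--Tomilov property.

\section{A criterion for failure}\label{s:criterion}

Let $(Y_N)_{N\geq1}$ be an unconditional Schauder decomposition of a Banach space $Y$. Given $B_N\in L(Y_N)$, we write $\bigoplus B_N$ for the corresponding operator on the linear span of the $Y_N$, and for its extension to $Y$ if it is bounded.

\begin{lemma}\label{l:criterion}
Let $G_N,S_N\in L(Y_N)$ commute and put $B_N=G_N+S_N-I$. Suppose that there is $K\geq1$ such that
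\begin{enumerate}
\item[(a)] $\|\bigoplus e^{t_NG_N}\|\leq K$ and $\|\bigoplus e^{t_N(S_N-I)}\|\leq K$ for all choices of $t_N\geq0$;
\item[(b)] $\|R(\lambda,G_N)S_N\|\leq2^{-N}$ for all $N$ whenever $\Real\lambda=1$;
\item[(c)] $\|e^{NB_N}\|\geq1/K$ for all $N$.
\end{enumerate}
If $X$ has a complemented subspace isomorphic to $Y$, then $X$ has neither the Gearhart--Pr\"uss property nor the Borichev--Tomilov property of any order.
\end{lemma}

\begin{proof}
We may take $X=Y$, because the generator can be defined as $-I$ on a complement. Let $(\sigma_N)$ be a real sequence and
\[
R_N=R(1+i\sigma_N,G_N)=\int_0^\infty e^{-t}e^{-i\sigma_Nt}e^{tG_N}\,dt .
\]
By (a) and unconditionality, $\|\bigoplus R_N\|$ is bounded independently of $(\sigma_N)$. By (b), the resolvent $R(i\sigma_N,B_N)=(I-R_NS_N)^{-1}R_N$ exists and differs from $R_N$ by at most $2^{1-N}K$ in norm. Hence there is a constant $C$ such that
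\begin{equation}\label{e:sumres}
\Big\|\bigoplus R(i\sigma_N,B_N)\Big\|\leq C\qquad\text{for every real sequence }(\sigma_N).
\end{equation}

If $A_N\in L(Y_N)$ and $T(t)=\bigoplus e^{tA_N}$ is uniformly bounded, then it is a $C_0$-semigroup, and the span of the $Y_N$ is a core for its generator $A$. Therefore $R(\lambda,A)$ exists and equals $\bigoplus R(\lambda,A_N)$ whenever the latter is defined and bounded.

First take $A_N=B_N$. The semigroup is bounded by (a), and its resolvent is bounded on $i\R$ by \eqref{e:sumres}. The Neumann series and the Hille--Yosida estimate then bound it on $\Real\lambda>0$. However, $\|T(N)\|\geq1/K$ for all $N$, so the Gearhart--Pr\"uss property fails.

Now let $\alpha>0$, choose $s_N\geq\max\{2^N,2\|B_N\|\}$, and take
\[
A_N=2is_N+s_N^{-\alpha}B_N .
\]
The semigroup is again bounded, by (a) and unconditionality. Fix $s\in\R$. We have $R(is,A_N)=s_N^\alpha R(i\sigma_N,B_N)$ for suitable real $\sigma_N$. By \eqref{e:sumres} and unconditionality, the direct sum of these operators over the $N$ with $s_N\leq|s|$ has norm $O(|s|^\alpha)$. If $s_N>|s|$, then $|s-2s_N|\geq s_N$, and the Neumann series gives $\|R(is,A_N)\|\leq2/s_N\leq2^{1-N}$. Thus $\sigma(A)\cap i\R=\varnothing$ and $\|R(is,A)\|=O(|s|^\alpha)$. On the other hand $\|A_N\|\leq3s_N$, so that at the times $t_N=Ns_N^\alpha$,
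\[
\|T(t_N)A^{-1}\|\geq\frac{\|e^{NB_N}\|}{\|A_N\|}\geq\frac1{3Ks_N}=\frac{N^{1/\alpha}}{3K}\,t_N^{-1/\alpha}.
\]
Hence \eqref{e:BT} fails.
\end{proof}

Condition (c) will be checked as follows. Suppose that $S_Ny_j=y_{j+1}$ for $0\leq j<4N$ and $S_Ny_{4N}=0$. Then
\begin{equation}\label{e:Poisson}
e^{N(S_N-I)}\sum_{j=0}^{4N}y_j=\sum_{j=0}^{4N}\theta_jy_j,\qquad\text{where }\ \theta_j=e^{-N}\sum_{m=0}^j\frac{N^m}{m!}\geq\frac12\ \text{ for }j\geq2N,
\end{equation}
by Markov's inequality for the Poisson distribution.

We shall also use a consequence of the Marcinkiewicz--Zygmund inequality. If $\xi_k$ are independent random variables with $\E\xi_k=1$ and $0\leq\xi_k\leq M_k$, then, for $1\leq q<\infty$ and scalars $a_k$,
\begin{equation}\label{e:MZ}
\Big\|\sum_k|a_k|^2(\xi_k-1)\Big\|_{L^q}\leq C_q\Big(\sum_k|a_k|^4M_k^2\Big)^{1/2}.
\end{equation}

\section{The proof of Theorem \ref{t:main}}\label{s:main}

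Throughout this section $X$ is a non-Hilbertian Banach space, $1<p<\infty$, and $p'$ is the conjugate exponent. The letter $C$ denotes constants that depend only on $X$ and $p$.

A \emph{ladder} of length $J$ with constants $(K,\delta)$ consists of Banach spaces $F_0,\dots,F_J$, operators $G^{(j)}\in L(F_j)$, vectors $y_j\in F_j$, and, for $j<J$, operators $S^{(j)}\in L(F_j,F_{j+1})$, such that
\begin{enumerate}
\item[(L1)] $G^{(j+1)}S^{(j)}=S^{(j)}G^{(j)}$ and $S^{(j)}y_j=y_{j+1}$;
\item[(L2)] $\|e^{tG^{(j)}}\|\leq K$ for $t\geq0$, and $\|S^{(l-1)}\cdots S^{(j)}\|\leq K$ for $j<l$;
\item[(L3)] $\|R(\lambda,G^{(j+1)})S^{(j)}\|\leq\delta$ for $\Real\lambda=1$;
\item[(L4)] $\|y_j\|\leq K$, and $\|e^{tG^{(j)}}y_j\|\geq1/K$ for $0\leq t\leq J$.
\end{enumerate}

\begin{proposition}\label{p:ladder}
There is $K\geq1$ such that, for all $J\geq1$ and $\delta\in(0,1)$, there exists a ladder of length $J$ with constants $(K,\delta)$ in which each $F_j$ is the range of a projection of norm at most $K$ on a space $L^p(\Omega;X)$, with $\Omega$ a finite probability space.
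\end{proposition}

Let $(\varepsilon_k)$ be independent random signs and $(g_k)$ independent standard real Gaussians. We use the contraction principle, the Kahane--Khintchine inequalities and the domination of Rademacher sums by Gaussian sums, together with the following facts; see \cite[Chapters 6 and 7]{HNVW}.
\begin{itemize}
\item If $X$ is $K$-convex, then the canonical projections of $L^p(\{\pm1\}^n;X)$ onto $\{\sum_k\varepsilon_kx_k\}$ are uniformly bounded. Moreover, if $(V,V')$ is $(X,X^*)$ or $(X^*,X)$ and $v_1,\dots,v_m\in V$, then
\begin{equation}\label{e:duality}
\Big\|\sum_ig_iv_i\Big\|_{L^2(V)}\leq C\sup\Big\{\Big|\sum_i\langle v_i,v_i'\rangle\Big| : \Big\|\sum_ig_iv_i'\Big\|_{L^2(V')}\leq1\Big\}.
\end{equation}
\item If $X$ is not $K$-convex, then it contains the spaces $\ell^1_m$ uniformly, with any distortion larger than $1$ (Pisier \cite{Pi}).
\item If both $X$ and $X^*$ have type $2$, then $X$ is Hilbertian (Kwapie\'n \cite{Kw}).
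\end{itemize}

Suppose first that $X$ is $K$-convex. By the last fact we can fix $(V,V')$ as above such that $V$ does not have type $2$. The next lemma is the heart of the construction.

\begin{lemma}\label{l:sampling}
For every $\eta>0$ there are a random variable $\iota$ with finitely many values, vectors $w(i)\in V$ and $z(i)\in V'$ indexed by these values, and a number $H\geq1$, such that
\[
\|w(i)\|\leq\eta,\qquad\E\langle w(\iota),z(\iota)\rangle=1,
\]
and the following holds. Let $\iota_1,\dots,\iota_n$ be independent copies of $\iota$, independent of the signs, and put $W_k=\varepsilon_kw(\iota_k)$ and $Z_k=\varepsilon_kz(\iota_k)$. Then, for all $n$, all $a\in\C^n$ and $q\in\{p,p'\}$,
\begin{equation}\label{e:WZ}
\Big\|\sum_ka_kW_k\Big\|_{L^q(V)}\leq C\|a\|_2,\qquad
\Big\|\sum_ka_kZ_k\Big\|_{L^q(V')}\leq C\big(\|a\|_2+H\|a\|_4\big),
\end{equation}
where $C$ does not depend on $\eta$.
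\end{lemma}

\begin{proof}
Let $\tau_m$ be the least constant such that
\[
\Big\|\sum_{i=1}^mg_iv_i\Big\|_{L^2(V)}\leq\tau_m\Big(\sum_{i=1}^m\|v_i\|^2\Big)^{1/2}\qquad\text{for all }v_1,\dots,v_m\in V.
\]
Since $\tau_m\to\infty$, we can fix $m$ with $\tau_m\geq1/\eta$. Take at most $m$ non-zero vectors $v_i$ with $\sum_i\|v_i\|^2=1$ and $\|\sum_ig_iv_i\|_{L^2}\geq\tau_m/2$. Let $\iota$ take the value $i$ with probability $\pi_i=\|v_i\|^2$, and put $w(i)=v_i/(\tau_m\|v_i\|)$. Then $\|w(i)\|=1/\tau_m\leq\eta$ and $\|\sum_ig_i\sqrt{\pi_i}\,w(i)\|_{L^2}\geq1/2$. By \eqref{e:duality} there are $z(i)\in V'$ with
\begin{equation}\label{e:z}
\sum_i\pi_i\langle w(i),z(i)\rangle=1,\qquad\Big\|\sum_ig_i\sqrt{\pi_i}\,z(i)\Big\|_{L^2(V')}\leq C.
\end{equation}

Condition on $\iota_1,\dots,\iota_n$ and write $\sigma_i^2=\sum_{k:\iota_k=i}|a_k|^2$. For $v=w$ or $v=z$ we have
\[
\Big(\E_\varepsilon\Big\|\sum_ka_k\varepsilon_kv(\iota_k)\Big\|^q\Big)^{1/q}
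\leq C\Big\|\sum_k|a_k|g_kv(\iota_k)\Big\|_{L^2}
=C\Big\|\sum_i\sigma_ig_iv(i)\Big\|_{L^2},
\]
where the last two norms are taken in the Gaussian variables. If $v=w$, the last expression is at most $C\tau_m(\sum_i\sigma_i^2\tau_m^{-2})^{1/2}=C\|a\|_2$. This proves the first inequality in \eqref{e:WZ}.

If $v=z$, it is at most $C\max_i\sigma_i/\sqrt{\pi_i}$, by \eqref{e:z} and the contraction principle. Applying \eqref{e:MZ} to $\xi_k=\pi_i^{-1}\chi_{\{\iota_k=i\}}$ for each $i$, we get
\[
\Big\|\max_i\frac{\sigma_i}{\sqrt{\pi_i}}\Big\|_{L^q}^2
\leq\Big\|\max_i\frac{\sigma_i^2}{\pi_i}\Big\|_{L^q}
\leq\|a\|_2^2+\sum_i\Big\|\frac{\sigma_i^2}{\pi_i}-\|a\|_2^2\Big\|_{L^q}
\leq\|a\|_2^2+C\|a\|_4^2\sum_i\frac1{\pi_i}.
\]
The second inequality follows with $H=(\sum_i\pi_i^{-1})^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ladder} when $X$ is $K$-convex]
Apply Lemma \ref{l:sampling} successively for $s=0,1,\dots,J$, with parameters $\eta_s$ and resulting numbers $H_s$, choosing $\eta_s$ so small that
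\begin{equation}\label{e:separation}
\eta_sH_{s'}^2\leq\delta\qquad\text{whenever }s'<s .
\end{equation}
Then fix $n\geq\max_sH_s^4$. Let $\Omega$ be the finite product space carrying the signs $\varepsilon_1,\dots,\varepsilon_n$ and the independent variables $\iota_k^s$, and let $W_k^s$, $Z_k^s$ be the corresponding random vectors. With the natural pairing, $\langle W_k^s,Z_{k'}^s\rangle$ equals $1$ if $k=k'$ and $0$ otherwise.

Let $s'<s$, $q\in\{p,p'\}$ and $\|u\|_{L^q(V')}\leq1$. The numbers $a_k=\langle W_k^s,u\rangle$ satisfy $\|a\|_2\leq C$, by duality from the first inequality in \eqref{e:WZ}, and $\|a\|_\infty\leq\eta_s$. Hence $\|a\|_4\leq C\eta_s^{1/2}$. The second inequality in \eqref{e:WZ} and \eqref{e:separation} now give
\begin{equation}\label{e:key}
\Big\|\sum_k\langle W_k^s,u\rangle Z_k^{s'}\Big\|_{L^q(V')}\leq C\big(1+H_{s'}\eta_s^{1/2}\big)\leq C .
\end{equation}
Each single term is much smaller, since
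\begin{equation}\label{e:single}
\|W_k^s\|_{L^{q'}(V)}\,\|Z_k^{s'}\|_{L^q(V')}\leq C\eta_s(1+H_{s'})\leq C\delta .
\end{equation}

Define $x_k^j\in L^p(\Omega;X)$ and $f_k^j\in L^{p'}(\Omega;X^*)=L^p(\Omega;X)^*$ by
\[
(x_k^j,f_k^j)=(Z_k^{J-j},W_k^{J-j})\ \text{ if }V=X^*,\qquad
(x_k^j,f_k^j)=(W_k^{j},Z_k^{j})\ \text{ if }V=X.
\]
For $j<l$, the operator $u\mapsto\sum_k\langle u,f_k^j\rangle x_k^l$ has norm at most $C$ on $L^p(\Omega;X)$. In the first case this is \eqref{e:key} with $q=p$. In the second case it is \eqref{e:key} with $q=p'$, applied to the adjoint. Likewise, $\|f_k^j\|\|x_k^{j+1}\|\leq C\delta$ by \eqref{e:single}.

Let every $F_j$ be the space $F$ of functions $\sum_k\varepsilon_ku_k$, where the $X$-valued functions $u_k$ do not depend on the signs. By $K$-convexity and Fubini's theorem, $F$ is the range of a projection of norm at most $C$ on $L^p(\Omega;X)$. For $u=\sum_k\varepsilon_ku_k\in F$, put
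\[
G^{(j)}u=Gu=\sum_k2ink\,\varepsilon_ku_k,\qquad
S^{(j)}u=\sum_k\langle u,f_k^j\rangle x_k^{j+1},\qquad
y_j=\frac1{\sqrt n}\sum_kx_k^j .
\]
The number $\langle u,f_k^j\rangle$ depends only on $u_k$, and $Gx_k^j=2ink\,x_k^j$. Together with biorthogonality this gives (L1), and also
\[
S^{(l-1)}\cdots S^{(j)}u=\sum_k\langle u,f_k^j\rangle x_k^l .
\]
Since $\|e^{tG}\|\leq2$ for all real $t$ by the contraction principle, (L2) follows. If $\Real\lambda=1$, then $|\lambda-2ink|\geq1$ for all $k$, and $|\lambda-2ink|\geq n$ for all but at most one $k$. Therefore
\begin{equation}\label{e:frequencies}
\sum_{k=1}^n|\lambda-2ink|^{-1}\leq2,
\end{equation}
and so $\|R(\lambda,G)S^{(j)}\|\leq2\max_k\|f_k^j\|\|x_k^{j+1}\|\leq C\delta$. As $\delta$ is arbitrary, this is (L3).

Finally, let $y_j^*=n^{-1/2}\sum_kf_k^j$. By \eqref{e:WZ} and the choice of $n$, both $y_j$ and $y_j^*$ have norm at most $C$. Since $\langle y_j,y_j^*\rangle=1$, we get $\|e^{tG}y_j\|\geq\|y_j\|/2\geq1/(2C)$, which completes (L4).
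\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ladder} when $X$ is not $K$-convex]
Fix an integer $r$ with $(2/r)^{1/p'}\leq\delta$ and let $\Delta=\{1,\dots,r\}$. For $l=1,\dots,J$ we shall choose $\omega_l\geq1$ and a positive integer $Q_l$. Put $\zeta_l=e^{2\pi i/Q_l}$, and let $\Gamma_l$ be the group generated by $\zeta_l$. All finite sets carry their uniform probability measure. On vector-valued functions of $z_l\in\Gamma_l$, the operator
\[
D_lu(z_l)=\omega_lQ_l\big(u(\zeta_lz_l)-u(z_l)\big)
\]
generates a contraction semigroup in the $L^p$-norm, and $\|D_l\|\leq2\omega_lQ_l$. Moreover,
\[
D_lz_l^d=\mu_l(d)z_l^d,\qquad\mu_l(d)=\omega_lQ_l(\zeta_l^d-1),\qquad\Real\mu_l(d)\leq0 .
\]
We make the choices recursively. First set $\omega_l=r+2\sum_{l'<l}\omega_{l'}Q_{l'}$. Then take $Q_l$ so large that $|\mu_l(d)-2\pi i\omega_ld|\leq J^{-2}$ for all $d\in\Delta$. In particular, the numbers $\mu_l(d)$, $d\in\Delta$, have mutual distances larger than $2\omega_l$.

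Let $F_j=L^p(\Gamma_1\times\dots\times\Gamma_j\times\Delta^{J-j};X)$, with variables $z_1,\dots,z_j,d_{j+1},\dots,d_J$. Define
\begin{gather*}
G^{(j)}=D_1+\dots+D_j+\mu_{j+1}(d_{j+1})+\dots+\mu_J(d_J),\\
(S^{(j)}u)(z_1,\dots,z_{j+1},d_{j+2},\dots,d_J)=\frac1r\sum_{d\in\Delta}z_{j+1}^d\,u(z_1,\dots,z_j,d,d_{j+2},\dots,d_J),
\end{gather*}
where the $\mu_l(d_l)$ act by multiplication. The operators $e^{tG^{(j)}}$ and $S^{(j)}$ are contractions, and $G^{(j+1)}S^{(j)}=S^{(j)}G^{(j)}$.

To prove (L3), we estimate $S^{(j)}R(\lambda,G^{(j)})$ for fixed $d_{j+2},\dots,d_J$. Put $\lambda'=\lambda-\sum_{l\geq j+2}\mu_l(d_l)$, so that $\Real\lambda'\geq1$, and let $\rho_d$ be the norm of $R(\lambda'-\mu_{j+1}(d),D_1+\dots+D_j)$. By H\"older's inequality, the norm in question is at most $(r^{-1}\sum_d\rho_d^{p'})^{1/p'}$. We always have $\rho_d\leq1$. For all but at most one $d$,
\[
|\lambda'-\mu_{j+1}(d)|\geq\omega_{j+1}\geq r+\|D_1+\dots+D_j\|,
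\]
and then $\rho_d\leq1/r$. Hence $\sum_d\rho_d^{p'}\leq2$, and (L3) follows.

By Pisier's theorem there are vectors $y_0(\mathbf d)$, $\mathbf d\in\Delta^J$, in the unit ball of $X$ such that $\|\sum_{\mathbf d}a_{\mathbf d}y_0(\mathbf d)\|\geq\frac12\sum_{\mathbf d}|a_{\mathbf d}|$ for all scalars $a_{\mathbf d}$. They define $y_0\in F_0$, and we put $y_{j+1}=S^{(j)}y_j$. Then $\|y_j\|\leq1$ and
\[
e^{tG^{(J)}}y_J=r^{-J}\sum_{\mathbf d\in\Delta^J}e^{t(\mu_1(d_1)+\dots+\mu_J(d_J))}z_1^{d_1}\cdots z_J^{d_J}\,y_0(\mathbf d).
\]
As $\Real\mu_l(d)\geq-J^{-2}$, we obtain $\|e^{tG^{(j)}}y_j\|\geq\|e^{tG^{(J)}}y_J\|\geq1/(2e)$ for $0\leq t\leq J$. Thus we have a ladder with $K=2e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In view of Theorem \ref{t:Hilbert}, it suffices to show that $\ell^p(X)$ has neither property when $X$ is non-Hilbertian. For each $N$, take a ladder of length $4N$ with constants $(K,2^{-N})$ from Proposition \ref{p:ladder}. Let $Y_N$ be the $\ell^p$-sum of its spaces $F_0,\dots,F_{4N}$, and put
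\[
G_N(u_0,\dots,u_{4N})=(G^{(j)}u_j)_j,\qquad
S_N(u_0,\dots,u_{4N})=(0,S^{(0)}u_0,\dots,S^{(4N-1)}u_{4N-1}).
\]
The $\ell^p$-sum $Y$ of the $Y_N$ is isometric to a complemented subspace of $\ell^p(X)$. By (L1) and (L2), $G_N$ and $S_N$ commute, $\|e^{tG_N}\|\leq K$, and $\|S_N^m\|\leq K$ for all $m$. This gives condition (a) of Lemma \ref{l:criterion}, while (b) is (L3). Testing on $y=(y_0,\dots,y_{4N})$ and using \eqref{e:Poisson} and (L4), we find
\begin{equation}\label{e:lower}
\|e^{N(G_N+S_N-I)}\|\geq\frac{(2N+1)^{1/p}(2K)^{-1}}{(4N+1)^{1/p}K}\geq\frac1{4K^2}.
\end{equation}
Lemma \ref{l:criterion} therefore applies, with $4K^2$ in place of $K$.
\end{proof}

\section{The proof of Theorem \ref{t:empty}}\label{s:empty}

We keep the objects from the last proof and insert them into a delay equation.

\begin{proof}[Proof of Theorem \ref{t:empty}]
Write $\ell^p(X)=Y\oplus Y'$. Then $L^p(0,1;X)$ is isomorphic to the direct sum of $L^p(-1,0;Y')$ and the $\ell^p$-sum of the spaces $L^p(-1,0;Y_N)$. On $L^p(-1,0;Y')$ we use the nilpotent shift semigroup, whose resolvent is entire and bounded on every right half-plane.

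Fix $N$ and write $G=G_N$, $S=S_N$. Given $f\in L^p(-1,0;Y_N)$, let $u$ be the unique solution of
\[
u(t)=S\int_{t-1}^tu(s)\,ds\quad(t\geq0),\qquad u=f\ \text{ on }(-1,0).
\]
Let $\phi=\chi_{[0,1]}$, and let $\Phi(t)=\int_{t-1}^0f(s)\,ds$ for $t\in[0,1]$ and $\Phi(t)=0$ otherwise. On $[0,\infty)$ we have
\begin{equation}\label{e:delay}
u=\sum_{m\geq0}S^{m+1}(\phi^{*m}*\Phi),
\end{equation}
and the sum is finite because $S^{4N+1}=0$. The function $\sum_{m\geq1}\phi^{*m}$ equals $e^t$ on $[0,1]$, and at each $t>1$ it equals its average over $[t-1,t]$. It is therefore bounded by $e$. Since $\|\Phi\|\leq\|f\|_{L^1}\phi$ pointwise, we get $\|u(t)\|\leq eK\|f\|_{L^1}$ for $t\geq0$. Consequently
\[
(T_N(t)f)(x)=e^{tG}u(t+x),\qquad -1<x<0,
\]
defines a $C_0$-semigroup bounded by $K(1+eK)$, and $T_N(t)=0$ for $t\geq4N+1$. The resolvent of its generator $A_N$ is thus entire and bounded on every right half-plane. We claim that these bounds are uniform in $N$.

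It is enough to consider $-\beta\leq\Real\lambda\leq1$. Put $Q(\lambda)=\int_0^1e^{-\lambda t}e^{tG}\,dt$ and $\lambda_1=1+i\Imaginary\lambda$. The operator
\[
(\lambda_1-G)Q(\lambda)=(\lambda_1-\lambda)Q(\lambda)+I-e^{-\lambda}e^{G}
\]
is bounded by a constant $C_\beta$ independent of $N$ and $\lambda$. Hence $\|SQ(\lambda)\|\leq C_\beta2^{-N}$ by (L3), and this is at most $1/2$ for all large $N$. Taking Laplace transforms and using \eqref{e:delay}, we obtain
\[
(R(\lambda,A_N)f)(x)=\int_0^{-x}e^{-\lambda t}e^{tG}f(t+x)\,dt
+e^{\lambda x}e^{-xG}\sum_{m\geq0}(SQ(\lambda))^mS\int_0^1e^{-\lambda t}e^{tG}\Phi(t)\,dt ,
\]
and the claim follows. The direct sum $(T(t))_{t\geq0}$ of all these semigroups is therefore bounded and has the asserted resolvent properties.

For the lower bound, let $f$ be constant and equal to $y=(y_0,\dots,y_{4N})$. Let $U_1,U_2,\dots$ be independent and uniformly distributed on $[0,1]$, and let $\nu_t$ be the first $m$ with $U_1+\dots+U_m>t$. Conditioning on $U_1$ shows that $u(t)=\E\,S^{\nu_t}y$ for $t\geq0$. The $j$th coordinate of this vector is $\mathbb P(\nu_t\leq j)\,y_j$. Wald's identity gives $\E\nu_t\leq2(t+1)$, so $\mathbb P(\nu_t\leq j)\geq1/2$ whenever $j\geq2N$ and $0\leq t\leq N/2-1$. As in \eqref{e:lower}, it follows that $\|T_N(t)\|\geq1/(4K^2)$ for $1\leq t\leq N/2-1$. Hence $\|T(t)\|\geq1/(4K^2)$ for all $t\geq1$. Each $T(t)$ thus has spectral radius $1$, and so $\|T(t)\|\geq1$.
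\end{proof}

\section{The proof of Theorem \ref{t:ri}}\label{s:ri}

Let $E'$ be the associate space of $E$, and normalize $\|1\|_E=\|1\|_{E'}=1$. Our assumptions imply that $E$ is isomorphic to $E(\ell^2)$, and that there is $q<\infty$ such that $L^q$ embeds into both $E$ and $E'$; see \cite[Sections 2.b and 2.d]{LT}. Here $E(\ell^2)$ consists of the $\ell^2$-valued functions whose pointwise norm lies in $E$. It is normed by $E'(\ell^2)$ under the natural pairing. The letter $C$ now denotes constants that depend only on $E$.

\begin{proof}[Proof of Theorem \ref{t:ri}]
Suppose that $E\neq L^2$. Label the spaces $E$ and $E'$ as $V$ and $V'$ in such a way that $V'\subseteq L^2\subseteq V$. There are simple functions $h\geq0$ with $\|h\|_2=1$ and $\|h\|_V$ arbitrarily small. Indeed, otherwise the norms of $V$ and $L^2$ would be equivalent on simple functions. By duality the same would hold for $V'$, and density would give $E=L^2$.

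For each $N$, choose such functions $h_{N,j}$ in the order $j=4N,4N-1,\dots,0$, so that
\begin{equation}\label{e:h}
\|h_{N,j}\|_V\leq\frac{2^{-N}}{8N}\,\|h_{N,l}\|_\infty^{-2}\qquad\text{whenever }j<l .
\end{equation}
Note that $\|h_{N,l}\|_\infty\geq1$. Fix integers $n_N\geq\max_j\|h_{N,j}\|_\infty^4$, and index the unit vectors $e_\nu$ of $\ell^2$ by the triples $\nu=(N,j,k)$ with $0\leq j\leq4N$ and $1\leq k\leq n_N$. Take independent functions $h_\nu$ on $[0,1]$ such that $h_{N,j,k}$ has the distribution of $h_{N,j}$, and put $\varphi_\nu=h_\nu e_\nu$. These functions are orthonormal in $L^2(\ell^2)$. By \eqref{e:MZ} with $\xi_\nu=h_\nu^2$, for every finitely supported family $b$,
\begin{equation}\label{e:synthesis}
\Big\|\sum_\nu b_\nu\varphi_\nu\Big\|_{L^q(\ell^2)}^2
\leq\Big\|\sum_\nu|b_\nu|^2h_\nu^2\Big\|_{L^q}
\leq\|b\|_2^2+C\Big(\sum_\nu|b_\nu|^4\|h_\nu\|_\infty^4\Big)^{1/2}.
\end{equation}

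Let $Y_N\subseteq E(\ell^2)$ consist of the functions supported on the coordinates with first index $N$. These spaces form an unconditional decomposition of $E(\ell^2)$. Let $G_N$ multiply the coordinate $(N,j,k)$ by $2in_Nk$, and put
\[
\Sigma_Nu=\sum_{j=0}^{4N-1}\sum_{k=1}^{n_N}\langle u,\varphi_{N,j,k}\rangle\varphi_{N,j+1,k}.
\]
We take $S_N=\Sigma_N$ if $E=V'$, and we take the transpose of $\Sigma_N$ if $E=V$. In both cases $S_N$ commutes with $G_N$. Let us verify the hypotheses of Lemma \ref{l:criterion}.

(a) The operator $\bigoplus e^{t_NG_N}$ is an isometry, and $\bigoplus e^{-t_N}I$ is a contraction. By the exponential series and duality, it remains to bound $\sum_N\sum_{m\geq1}c_{N,m}\Sigma_N^m$ on $V'(\ell^2)$, uniformly over all finitely supported families $c_{N,m}\geq0$ with $\sum_mc_{N,m}\leq1$ for each $N$. Let $\|u\|_{V'(\ell^2)}\leq1$ and $a_\nu=\langle u,\varphi_\nu\rangle$. Then $\|a\|_2\leq C$ by Bessel's inequality, and $|a_{N,j,k}|\leq\|h_{N,j}\|_V$. The image of $u$ is $\sum_\nu b_\nu\varphi_\nu$, where
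\[
b_{N,l,k}=\sum_{m=1}^lc_{N,m}a_{N,l-m,k}.
\]
Young's inequality gives $\|b\|_2\leq\|a\|_2\leq C$, and \eqref{e:h} gives $|b_\nu|\leq\|h_\nu\|_\infty^{-2}$. By \eqref{e:synthesis}, the image has norm at most $C$ in $L^q(\ell^2)$, and hence also in $V'(\ell^2)$.

(b) By \eqref{e:frequencies} and \eqref{e:h}, for $\Real\lambda=1$,
\[
\|R(\lambda,G_N)S_N\|\leq2\sum_{j=0}^{4N-1}\|h_{N,j}\|_V\|h_{N,j+1}\|_{V'}\leq2^{-N}.
\]

(c) Put $y_j=n_N^{-1/2}\sum_k\varphi_{N,j,k}$. By \eqref{e:synthesis} and the choice of $n_N$, we have $\|\sum_jc_jy_j\|\leq C\|c\|_2$ in both $E(\ell^2)$ and $E'(\ell^2)$. Since the $y_j$ are orthonormal, duality gives $\|\sum_jc_jy_j\|_{E(\ell^2)}\geq\|c\|_2/C$. After reversing their order if $E=V$, these vectors satisfy the hypothesis of \eqref{e:Poisson}. As $e^{NG_N}$ is an isometry, $\|e^{N(G_N+S_N-I)}\|$ is bounded below independently of $N$.

Lemma \ref{l:criterion} now shows that $E$ has neither of the two properties.
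\end{proof}

\section{The proof of Theorem \ref{t:Gowers}}\label{s:Gowers}

Gowers' space \cite{Go} is reflexive and has a normalized unconditional basis $(e_n)$. Gowers and Maurey \cite[Section 5.1]{GM} proved that every operator on it is the sum of a diagonal operator and a strictly singular one. These properties are preserved by complexification, and the last one rules out Hilbert space. Let $X$ be any complex space with these properties. For $B\in L(X)$, write $d_n(B)=\langle Be_n,e_n^*\rangle$, and let $d(B)$ be the diagonal operator with these entries.

\begin{lemma}\label{l:diagonal}
For every $B\in L(X)$ the operator $B-d(B)$ is strictly singular. Moreover, $d_n(B_1B_2)-d_n(B_1)d_n(B_2)\to0$ for all $B_1,B_2\in L(X)$.
\end{lemma}

\begin{proof}
We first show that $d_n(S)\to0$ if $S$ is strictly singular. Otherwise $|d_n(S)|$ is bounded below on an infinite set. The matrix entries $\langle Se_n,e_m^*\rangle$ tend to $0$ along every row and every column, because $(e_n)$ and $(e_n^*)$ are weakly null. We can therefore find an infinite subset $\Lambda$ on which the off-diagonal entries have an arbitrarily small absolute sum. The compression of $S$ to the closed span of $(e_n)_{n\in\Lambda}$ is then a small perturbation of an invertible diagonal operator. So it is invertible, which is a contradiction.

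If $B=D+S$ with $D$ diagonal and $S$ strictly singular, it follows that $d(B)-D=d(S)$ is compact. This gives the first assertion. For the second one, apply the preceding paragraph to the strictly singular operator $B_1B_2-d(B_1)d(B_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Gowers}]
Suppose that the resolvent of $A$ is bounded on $\Real\lambda>0$, but that the growth bound $\omega_0$ of the semigroup is non-negative. Replacing $A$ by $A-\omega_0$, we may assume that $\omega_0=0$. The resolvent bound implies that $\sigma(A)\cap i\R=\varnothing$. Put $f_n(t)=d_n(T(t))$. By Lemma \ref{l:diagonal},
\begin{equation}\label{e:almost}
f_n(t+s)-f_n(t)f_n(s)\to0\qquad\text{for all }t,s\geq0 .
\end{equation}
Thus $\limsup_n|f_n(t)|^k\leq C\|T(kt)\|$ for all $k$, and so $\limsup_n|f_n(t)|\leq1$ for every $t$.

We claim that $\limsup_n|f_n(1)|=1$. Take $\mu\in\sigma(T(1))$ with $|\mu|=1$. If the claim were false, $\mu-d(T(1))$ would be Fredholm of index $0$, and so would its strictly singular perturbation $\mu-T(1)$. Then $\mu$ would be an eigenvalue of $T(1)$. By the spectral mapping theorem for the point spectrum, $A$ would have an eigenvalue on $i\R$, which is impossible.

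Pass to a subsequence along which $|f_n(1)|\to1$. For integers $k\geq t$, \eqref{e:almost} gives $|f_n(t)||f_n(k-t)|\to1$. Hence $|f_n(t)|\to1$ for every $t\geq0$. Let $\epsilon>0$ and $h_n(t)=e^{-\epsilon t}f_n(t)$ on $[0,\infty)$. The Fourier transform of $h_n$ is $\xi\mapsto d_n(R(\epsilon+i\xi,A))$, which is bounded by a constant $M$ independent of $n$ and $\epsilon$. The scalar Plancherel theorem yields
\[
\|h_n*h_n\|_{L^2}\leq M\|h_n\|_{L^2}.
\]
Now $|h_n(t)|\leq C_\epsilon e^{-\epsilon t/2}$, so \eqref{e:almost} and dominated convergence show that $|h_n*h_n(t)|\to te^{-\epsilon t}$ for every $t\geq0$. Letting $n\to\infty$ in the last inequality, again by dominated convergence, we obtain
\[
\frac1{4\epsilon^3}=\int_0^\infty t^2e^{-2\epsilon t}\,dt\leq M^2\int_0^\infty e^{-2\epsilon t}\,dt=\frac{M^2}{2\epsilon}.
\]
This is false for small $\epsilon$. Hence $\omega_0<0$, and $X$ has the Gearhart--Pr\"uss property.
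\end{proof}

\end{document}
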